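\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,natbib}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\bibpunct{(}{)}{;}{a}{,}{,}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\eps}{\varepsilon}
\newcommand{\G}{\mathcal{G}}
\newcommand{\TV}{\mathrm{TV}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Diag}{Diag}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\introthmname}{}
\newtheorem*{introthm}{\introthmname}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{assumption}{Assumption}
\newtheorem{example}{Example}
\theoremstyle{remark}
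\newtheorem{remark}{Remark}

\begin{document}

\title{Noise-induced chaos in stochastic Lotka--Volterra food webs\\ with Volterra--Lyapunov stable interactions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A feasible Lotka--Volterra system with a Volterra--Lyapunov stable interaction matrix is globally asymptotically stable, and under environmental noise it has a unique, globally attracting stationary distribution. We prove that the noisy system can nevertheless be chaotic, and that this happens on every connected predator--prey web that is conservative in the sense of Volterra, with any number of species. If self-limitation and noise variance are both of order $\eps$, then the top Lyapunov exponent satisfies $\lambda_1/\eps\to\infty$ as $\eps\to0$, provided that the ratio of noise to self-limitation is below an explicit threshold. For food chains no threshold is needed. For small $\eps$, every infinitesimal perturbation grows exponentially, and two copies of the community in the same environment never synchronize. The proof starts from the Fisher information identity of Bedrossian, Blumenthal and Punshon-Smith. The new step is a rigidity argument for the limiting Hamiltonian flow: by convexity of Volterra's energy, an exponent of order $\eps$ would force the partition function of the web to be that of a harmonic oscillator, which it never is.
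\end{abstract}

\section{Introduction}\label{sec:intro}

When a community of species lives in a fluctuating environment, one would like to know whether the history of the environment determines the state of the community. If it does, separate copies of the community that experience the same weather end up fluctuating in unison, as in the effect described by \citet{moran}, and abundances can be predicted from the environmental record. If small differences in the initial densities are amplified instead, such predictions have a finite horizon. We study this alternative for the stochastic Lotka--Volterra system
\begin{equation}\label{eq:SDE}
\ud X_i=X_i\Big(\alpha_i+\sum_{j=1}^nA_{ij}X_j\Big)\ud t+X_i\sum_{j=1}^n\Gamma_{ij}\ud B_j ,\qquad i=1,\dots,n,
\end{equation}
with densities $X_i>0$, growth rates $\alpha$, interaction matrix $A$ and a standard Brownian motion $B$. Let $M_t$ be the Jacobian matrix of $\log X(t)$ with respect to $\log X(0)$, the Brownian path being fixed. The community is called \emph{chaotic} if its top Lyapunov exponent
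\begin{equation}\label{eq:top}
\lambda_1=\lim_{t\to\infty}\frac1t\log\|M_t\|
\end{equation}
is positive. Whether noise can make a stable population chaotic in this sense, and what that would mean, has been debated in ecology largely on the basis of numerical computations \citep{et95,dennis,et05}.

The least likely place to find chaos is the class of \emph{Volterra--Lyapunov stable} matrices, those with $DA+A^\top D\prec0$ for a positive diagonal matrix $D$. Without noise, a positive equilibrium of such a system attracts all positive solutions \citep{goh}. With nondegenerate noise, \citet{ramirez} recently used the persistence theory of \citet{hn} to determine the long-run statistics for the whole class. The surviving species, their time averages and the extinction rates of the others are all read off from the stable equilibrium of a deterministic system with shifted growth rates. In this paper we show that the paths can behave very differently from that deterministic system. We do so for the main examples in the class, the self-limited predator--prey webs that are conservative in the sense of \citet{volterra}. These include all self-limited food chains and tree-shaped webs.

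Proofs of positive Lyapunov exponents for dissipative stochastic differential equations are available in few situations. In the plane, \citet{bg} obtained precise asymptotics for small random perturbations of Hamiltonian systems. The mechanism, shear-induced chaos, was explored by \citet{ly} and established for the Hopf normal form by \citet{ce}. In higher dimension, \citet{bbps} introduced a method based on Fisher information and applied it to the Lorenz~96 model, and \citet{bps} extended it to Galerkin truncations of the Navier--Stokes equations. In those models the nonlinearity is a homogeneous quadratic vector field, and its scaling symmetry supplies the shear. Lotka--Volterra systems have no such symmetry in general. For \eqref{eq:SDE}, \citet{chen} describe the pullback limit sets when all species share the same growth rate and noise, and \citet{calvo} compute exponents numerically for noisy random communities that are already chaotic without noise. The two-species case belongs to the planar setting of \citet{bg}. For three or more species we know of no earlier proof that noise makes a globally stable Lotka--Volterra system chaotic.

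We consider a fixed conservative web to which self-limitation and noise variance of the same small order $\eps$ are added. In this scaling the stationary fluctuations are of order one. Our two results, which appear in more general form in Sections~\ref{sec:main} and~\ref{sec:two}, are the following.

\renewcommand{\introthmname}{Noise-induced chaos (Theorem~\ref{thm:main})}
\begin{introthm}
Let $n\ge2$ and $d,m\in(0,\infty)^n$. Let $A_0$ be a matrix with connected interaction graph such that $\Diag(d)A_0$ is skew-symmetric, and let $\Delta$ be a positive diagonal matrix. Consider \eqref{eq:SDE} with interaction matrix $A=A_0-\eps\Delta$, noise covariance $\eps\Sigma\succ0$ and growth rates $\alpha=-Am+\frac\eps2\diag(\Sigma)$. If
\[
\sum_jd_jm_j\Sigma_{jj}<2\min_i d_i\Delta_{ii}m_i^2 ,
\]
then $\lambda_1/\eps\to+\infty$ as $\eps\to0$. For a food chain whose consumers starve without prey, this holds for every $\Sigma\succ0$.
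\end{introthm}

\renewcommand{\introthmname}{Failure of synchronization (Theorem~\ref{thm:two})}
\begin{introthm}
In the same setting, let $\eps$ be small and let $X,X'$ be solutions with different positive initial densities and the same Brownian path. Almost surely, the long-run fraction of time during which $|\log X-\log X'|\le\delta$ tends to zero as $\delta\to0$.
\end{introthm}

No nonresonance condition or other genericity is required of $A_0$, which may be singular. We also need no information on whether the conservative system is integrable or chaotic. For symmetric or diagonally dominant interactions, in contrast, the community synchronizes for every noise (Proposition~\ref{prop:sync}).

The proof is by contradiction. If some perturbation grew at a rate $O(\eps)$, the identity of \citet{bbps} would bound the Fisher information of the joint stationary law of the state and the direction of the perturbation. In the limit $\eps\to0$ we would obtain an invariant measure for the linearized conservative flow that is weakly differentiable in the state. Two new ingredients exclude such a measure. The first is that convexity of Volterra's energy turns this weak differentiability into a bound on the derivative of the flow along almost every line. The second is a virial identity, which shows that such a bound forces the partition function to be that of a harmonic oscillator. This is ruled out by the growth of phase volume at high energy. The argument replaces both the scaling symmetry and the uniform hypoelliptic estimates used in earlier work.

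Section~\ref{sec:model} sets up the model and collects estimates that are uniform in $\eps$. Section~\ref{sec:rates} relates growth rates to Fisher information, and Section~\ref{sec:shear} proves that the conservative flow always shears. Section~\ref{sec:main} contains the rigidity argument and Theorem~\ref{thm:main}. Section~\ref{sec:two} treats two copies of the community, and Section~\ref{sec:disc} discusses the assumptions and what remains open.

\section{Model, assumptions and preliminaries}\label{sec:model}

\subsection{Notation and assumptions}

We write $\R^n_+=[0,\infty)^n$ and $\R^{n,\circ}_+=(0,\infty)^n$. Exponentials, logarithms and inequalities of vectors are taken componentwise. The diagonal matrix with entries $x_i$ is $\Diag(x)$, and $\diag(\Sigma)$ is the diagonal of $\Sigma$. The unit sphere of $\R^n$ is $\Sp$. An invertible matrix $G$ acts on $\Sp$ by $v\mapsto Gv/|Gv|$, and $G_*\mu$ is the image of a measure $\mu$ under this action. For a matrix $N$, we denote by $\widehat N$ the vector field $v\mapsto Nv-(v^\top Nv)v$ on $\Sp$, whose flow is the action of $e^{tN}$. We set $\|\mu\|_\TV=\sup_{|F|\le1}\int F\ud\mu$. The constants $c,C>0$ may change from line to line.

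We study \eqref{eq:SDE} with growth rates $\alpha_\eps$, interaction matrix $A_\eps=A_0-\eps\Delta$ and diffusion matrix $\sqrt\eps\,\Gamma$, for $\eps>0$ small and $n\ge2$.

\begin{assumption}\label{ass:1}
\begin{enumerate}[label=(\alph*)]
\item $\Sigma:=\Gamma\Gamma^\top\succ0$.
\item There is $D=\Diag(d)$, $d>0$, such that $DA_0+A_0^\top D=0$ and $D\Delta+\Delta^\top D\succ0$. The graph that joins $i$ and $j$ when $(A_0)_{ij}\neq0$ is connected.
\item The vector $m_\eps:=-A_\eps^{-1}\big(\alpha_\eps-\frac\eps2\diag(\Sigma)\big)$ converges to some $m>0$ as $\eps\to0$.
\end{enumerate}
\end{assumption}

By (b), $A_\eps$ is Volterra--Lyapunov stable, and in particular invertible. The second assumption serves only to keep part of the stationary mass away from the boundary as $\eps\to0$.

\begin{assumption}\label{ass:2}
At least one of the following holds.
\begin{enumerate}[label=(\alph*)]
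\item $\frac12\sum_id_im_i\Sigma_{ii}<\min_{x\in\partial\R^n_+}(x-m)^\top D\Delta(x-m)$.
\item $\Sigma=\theta\,(\Delta D^{-1}+D^{-1}\Delta^\top)$ for some $\theta>0$.
\item The vector $m$ is not a convex combination of equilibria of $\dot x=\Diag(x)A_0(x-m)$ that lie on $\partial\R^n_+$.
\end{enumerate}
\end{assumption}

Food chains satisfy (c); see Section~\ref{sec:scope}.

\subsection{Consequences of Assumption~\ref{ass:1}}

Replacing $X$ by $DX$ translates $\log X$ by a constant and replaces $A_0,\Delta,m_\eps$ by $A_0D^{-1},\Delta D^{-1},Dm_\eps$. Both assumptions then hold with $D=I$, and none of our conclusions is affected. \emph{We therefore take $D=I$, and write $J$ for the skew-symmetric matrix $A_0$.}

Throughout, $x=e^y$. By It\^o's formula, $Y=\log X$ solves
\begin{equation}\label{eq:Y}
\ud Y=b_\eps(Y)\ud t+\sqrt\eps\,\Gamma\ud B,\qquad b_\eps=A_\eps\nabla H_\eps,\qquad H_\eps(y)=\sum_i\big(e^{y_i}-m_{\eps,i}\,y_i\big).
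\end{equation}
The noise is additive, so $M_t$ solves
\[
\dot M_t=L_\eps(Y_t)M_t,\qquad M_0=I,\qquad L_\eps(y):=A_\eps\Diag(e^y).
\]
We drop the subscript for the conservative limit $\eps=0$, $m_0=m$. Thus $H$ is Volterra's energy, $b=J\nabla H$ and $L(y)=J\Diag(e^y)$. Let $\varphi^t$ be the flow of $b$ and $\Phi_t(y)$ its Jacobian matrix. Let
\[
R:=\operatorname{range}J,\qquad r:=\dim R\ge2 .
\]
The affine spaces $y+R$ are called \emph{leaves}.

\begin{remark}\label{rem:flow}
The function $H$ has compact sublevel sets and is conserved by $\varphi^t$. Hence the flow is complete, and the orbits of a compact set stay in a compact set. Since $b$ takes values in $R$ and $\tr L=0$, the flow preserves every leaf, as well as Lebesgue measure on $\R^n$ and on every leaf. In particular $\Phi_tR=R$. Moreover,
\begin{equation}\label{eq:symp}
\Phi_tJ\Phi_t^\top=J,
\end{equation}
because both sides solve $\dot N=LN+NL^\top$ with the same initial value.
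\end{remark}

\subsection{Stationary distributions and moments}

We use the following form of \citet[Theorem~2]{ramirez}. \emph{If $A$ is Volterra--Lyapunov stable, $\Gamma$ is invertible and $-A^{-1}(\alpha-\frac12\diag(\Gamma\Gamma^\top))>0$, then \eqref{eq:SDE} has global positive solutions and a unique invariant probability measure on $\R^{n,\circ}_+$. The mean of this measure is $-A^{-1}(\alpha-\frac12\diag(\Gamma\Gamma^\top))$, and the law of $X(t)$ converges to it in total variation from every positive initial state.}

For small $\eps$ we thus have an invariant measure $\pi_\eps$ with mean $m_\eps$. We use the same symbol for the corresponding law of $Y$. By ellipticity, this law has a smooth positive density $\rho_\eps(y)$, and the ergodic theorem holds from every initial state. The limit \eqref{eq:top} exists and is constant, almost surely for $\pi_\eps$-a.e.\ initial state, by the subadditive ergodic theorem. By \eqref{eq:Y}, $Y_t/t\to0$ almost surely, so the growth rates of perturbations are the same in the variables $X$ and $Y$.

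We also use two standard facts.
\begin{enumerate}[label=(F\arabic*)]
\item For a nonexplosive diffusion with smooth coefficients, almost surely every weak limit point of the occupation measures is invariant. This follows from the law of large numbers for martingales and Echeverr\'{\i}a's theorem \citep[Ch.~4, Theorem~9.17]{ek}.
\item If $(U_t,Q_t)$ is a stationary process in $\R^2$ with $\dot U=Q$ and $\mathbb E|Q_0|<\infty$, then $\mathbb EQ_0=0$. To see this, apply stationarity to $k\chi(U/k)$, where $\chi\in C_c^\infty(\R)$ and $\chi'(0)=1$, and let $k\to\infty$.
\end{enumerate}

\begin{lemma}\label{lem:apriori}
Under Assumptions~\ref{ass:1} and~\ref{ass:2}, the following hold.
\begin{enumerate}[label=(\arabic*)]
\item $\int(x-m_\eps)^\top\Delta(x-m_\eps)\ud\pi_\eps\le\frac12\sum_i\Sigma_{ii}m_{\eps,i}$.
\item For every sequence $\eps_k\to0$ there is a compact $K\subset\R^{n,\circ}_+$ with $\limsup_k\pi_{\eps_k}(K)>0$.
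\item For every ball $U\subset\R^n$, $\limsup_{\eps\to0}\int_U|\nabla\log\rho_\eps|^2\ud y<\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The drift of the nonnegative process $\sum_iX_i$ is
\[
-\eps(x-m_\eps)^\top\Delta(x-m_\eps)+m_\eps^\top A_\eps(x-m_\eps)+\frac\eps2\sum_i\Sigma_{ii}x_i .
\]
Start from $\pi_\eps$, localize It\^o's formula and apply Fatou's lemma. The claim follows because $\pi_\eps$ has mean $m_\eps$.

(2) Under Assumption~\ref{ass:2}(a), choose a number $a$ strictly between the two sides of the inequality there. For small $\eps$, the ellipsoids $\{(x-m_\eps)^\top\Delta(x-m_\eps)\le a\}$ lie in a fixed compact subset of $\R^{n,\circ}_+$. Their mass is bounded below by (1) and Markov's inequality.

Under (b), the density proportional to $e^{-H_\eps/\theta}$ is stationary. Indeed, its probability current is $e^{-H_\eps/\theta}S\nabla H_\eps$ up to a constant factor, with $S=J-\frac\eps2(\Delta-\Delta^\top)$ skew-symmetric, and this field is divergence free. The claim follows since $m_\eps\to m>0$.

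Under (c), suppose that the claim fails. By (1), a subsequence of $\pi_{\eps_k}$ converges weakly on $\R^n_+$ to a probability measure $\pi_0$ with mean $m$, and $\pi_0$ is carried by $\partial\R^n_+$. The flow of $\dot x=\Diag(x)J(x-m)$ is complete on $\R^n_+$, since $|\sum_i\dot x_i|=|x^\top Jm|\le C\sum_ix_i$. Passing to the limit in the stationary equation shows that $\pi_0$ is invariant under this flow. So is its normalized restriction to each relatively open face of positive mass. Let $\bar x$ be the mean of such a restriction. By (F2) applied to $\log x_i$, we have $(J(\bar x-m))_i=0$ whenever $\bar x_i>0$. Thus $\bar x$ is a boundary equilibrium, and $m$ is a convex combination of such points, contrary to (c).

(3) This is Moser's logarithmic estimate, with a cutoff adapted to the conservative flow. The function $w=\log\rho_\eps$ satisfies
\[
\frac\eps2\big(\dv(\Sigma\nabla w)+\nabla w^\top\Sigma\nabla w\big)-b_\eps^\top\nabla w+\eps\sum_i\Delta_{ii}x_i=0 .
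\]
Let $\zeta=\chi(H_\eps)$, where $\chi\in C_c^\infty(\R)$ is such that $\zeta=1$ on $U$ for all small $\eps$. Multiply the equation by $\zeta^2/\eps$ and integrate. The field $\zeta^2J\nabla H_\eps$ is divergence free, so the term containing $J$ vanishes, and
\[
\frac12\int\zeta^2\,\nabla w^\top\Sigma\nabla w
=\int\zeta\,\nabla\zeta^\top\Sigma\nabla w-\int\zeta^2(\Delta\nabla H_\eps)^\top\nabla w-\int\zeta^2\sum_i\Delta_{ii}x_i .
\]
The Cauchy--Schwarz inequality bounds the left-hand side independently of $\eps$.
\end{proof}

\section{Growth rates of perturbations and Fisher information}\label{sec:rates}

For $v\in\Sp$ let $V_t=M_tv/|M_tv|$. The pair $(Y,V)$ is a diffusion on $\R^n\times\Sp$ with generator
\[
\G_\eps=b_\eps(y)^\top\nabla_y+\widehat{L_\eps(y)}+\frac\eps2\tr(\Sigma\nabla_y^2),
\]
and $\log|M_tv|=\int_0^tV_s^\top L_\eps(Y_s)V_s\ud s$.

\begin{definition}[Growth rates]\label{def:rate}
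Let $\mathcal N_\eps$ be the set of invariant probability measures of $(Y,V)$. We define
\[
\lambda(\nu):=\int v^\top L_\eps(y)v\,\ud\nu\quad(\nu\in\mathcal N_\eps),\qquad
\underline\lambda_\eps:=\inf_{\nu\in\mathcal N_\eps}\lambda(\nu).
\]
\end{definition}

Every $\nu\in\mathcal N_\eps$ has first marginal $\pi_\eps$, so $\lambda(\nu)$ is finite. From any initial state, the occupation measures of $(Y,V)$ are almost surely tight. The function $v^\top L_\eps(y)v$ is uniformly integrable with respect to them as $t\to\infty$, by the ergodic theorem and Lemma~\ref{lem:apriori}(1). By (F1), $\mathcal N_\eps$ is not empty and, for every initial state and every $v\neq0$,
\begin{equation}\label{eq:growth}
\liminf_{t\to\infty}\frac1t\log|M_tv|\ge\underline\lambda_\eps\qquad\text{almost surely}.
\end{equation}

The next identity is due to \citet{bbps}; it is an infinitesimal version of the entropy formulas of \citet{furst} and \citet{bax}. We include a proof that covers the unbounded coefficients of our model and every invariant measure.

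\begin{lemma}\label{lem:fisher}
For small $\eps$, every $\nu\in\mathcal N_\eps$ has a smooth density $f$, and
\begin{equation}\label{eq:fisher}
\frac12\int_{\{f>0\}}\frac{\nabla_yf^\top\Sigma\nabla_yf}{f}=n\,\frac{\lambda(\nu)}\eps+2\sum_i\Delta_{ii}m_{\eps,i}.
\end{equation}
\end{lemma}

\begin{proof}
Write $A=A_\eps$, and take $\eps$ so small that $A_{jk}\ne0$ whenever $J_{jk}\neq0$. We first check H\"ormander's condition. The noise fields span the fields $\partial_{y_k}$. Modulo these, the bracket of $\partial_{y_k}$ with the drift is $x_k\widehat{N_k}$, where $N_k=Ae_ke_k^\top$. Fix $v\in\Sp$ and a species $j$. Choose a shortest path $j=j_0,\dots,j_l$ in the interaction graph with $v_{j_l}\ne0$. Then $N_{j_i}v=0$ for $i<l$, and so
\[
[N_{j_0},[N_{j_1},\dots,N_{j_l}]]\,v=N_{j_0}\cdots N_{j_l}v=A_{j_0j_1}\cdots A_{j_{l-1}j_l}\,v_{j_l}\,Ae_j .
\]
The vectors $Ae_j$ span $\R^n$. By H\"ormander's theorem, $\nu$ has a smooth density $f$ with $\G_\eps^*f=0$.

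The divergence of the drift on $\R^n\times\Sp$ is $\kappa=2\tr L_\eps-n\,v^\top L_\eps v$, and $|\kappa|\le C|x|$. Let $\eta\in C_c^\infty((0,\infty))$ take values in $[0,1]$, and define $\Psi$ by $s\Psi''(s)=\eta(s)$ and $\Psi(0)=\Psi'(0)=0$. Then $0\le\Psi(s)\le Cs$ and $s\Psi'(s)-\Psi(s)=\int_0^s\eta\in[0,s]$. The chain rule gives
\[
\G_\eps^*\Psi(f)=\frac\eps2\Psi''(f)\,\nabla_yf^\top\Sigma\nabla_yf+\big(f\Psi'(f)-\Psi(f)\big)\kappa .
\]
Integrate against $\chi(y/k)$, where $\chi$ is a radially nonincreasing cutoff equal to one near the origin. The left-hand side contributes at most $\frac Ck\int(1+|x|)\ud\pi_\eps$ in absolute value. Let $k\to\infty$ and then $\eta\uparrow1$. By monotone and dominated convergence, $\eps$ times the left-hand side of \eqref{eq:fisher} equals $-\int\kappa\ud\nu$. Finally, $\int\tr L_\eps\ud\pi_\eps=-\eps\sum_i\Delta_{ii}m_{\eps,i}$.
\end{proof}

A growth rate of order $\eps$ therefore leaves a trace in the conservative system. We give it a name.

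\begin{definition}[Regular invariant measures]\label{def:reg}
Let $\nu$ be a nonzero finite measure on $\R^n\times\Sp$, with marginal $\sigma$ on $\Sp$. We call $\nu$ a \emph{regular invariant measure} if:
\begin{enumerate}[label=(R\arabic*)]
\item $\nu$ is invariant under the flow $(y,v)\mapsto\big(\varphi^ty,\ \Phi_t(y)v/|\Phi_t(y)v|\big)$;
\item $\nu=f(y,v)\ud y\,\sigma(\mathrm dv)$, where $f(\cdot,v)\in W^{1,1}(\R^n)$ for $\sigma$-a.e.\ $v$, and the function $g(y):=\int|\nabla_yf(y,v)|\,\sigma(\mathrm dv)$ is integrable;
\item $\rho(y):=\int f(y,v)\,\sigma(\mathrm dv)$ is positive a.e., and $\log\rho\in H^1_{\rm loc}(\R^n)$.
\end{enumerate}
\end{definition}

No regularity is required in the variable $v$; the measure $\sigma$ may be singular.

\begin{proposition}\label{prop:limit}
Under Assumptions~\ref{ass:1} and~\ref{ass:2}, if $\liminf_{\eps\to0}\underline\lambda_\eps/\eps<+\infty$, then there is a regular invariant measure.
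\end{proposition}

\begin{proof}
Choose $\eps_k\to0$ and $\nu_k\in\mathcal N_{\eps_k}$ with $\lambda(\nu_k)\le C\eps_k$. Along a subsequence, $\nu_k$ converges vaguely to a finite measure $\nu$, and by Lemma~\ref{lem:apriori}(2) we may arrange that $\nu\neq0$. For $F\in C_c^\infty(\R^n\times\Sp)$, the relation $\int\G_{\eps_k}F\ud\nu_k=0$ gives
\begin{equation}\label{eq:inv}
\int\big(b^\top\nabla_yF+\widehat{L(y)}F\big)\ud\nu=0 .
\end{equation}
The flow in (R1) is smooth and complete, so \eqref{eq:inv} implies (R1).

By Lemma~\ref{lem:fisher} and the Cauchy--Schwarz inequality, $|\int\partial_{y_i}F\ud\nu_k|\le C\|F\|_{L^2(\nu_k)}$. This inequality passes to the limit. Hence there are $s_i\in L^2(\nu)\subset L^1(\nu)$ with $\int\partial_{y_i}F\ud\nu=-\int Fs_i\ud\nu$. Disintegrate $\nu=\nu^v(\mathrm dy)\sigma(\mathrm dv)$. Using a countable dense family of test functions, we find that for $\sigma$-a.e.\ $v$ the distributional gradient of $\nu^v$ is the finite measure $s(\cdot,v)\nu^v$. A finite measure whose gradient is a finite measure is absolutely continuous. So $\nu^v$ has a density $f(\cdot,v)$, with $\nabla_yf=sf$. This proves (R2).

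By Lemma~\ref{lem:fisher}, the marginals $\rho_{\eps_k}$ are bounded in $W^{1,1}(\R^n)$. By Rellich's theorem, a subsequence converges to $\rho$ in $L^1_{\rm loc}$ and a.e. Let $U$ be any ball on which $\rho$ is not a.e.\ zero. By Lemma~\ref{lem:apriori}(3) and Poincar\'e's inequality, the functions $\log\rho_{\eps_k}$ minus their averages over $U$ are bounded in $H^1(U)$. The averages are bounded too, because $\log\rho_{\eps_k}$ has a finite limit on a subset of $U$ of positive measure. Hence $\log\rho\in H^1(U)$, and (R3) follows.
\end{proof}

\section{Shear in the conservative system}\label{sec:shear}

A planar oscillator has no shear exactly when its period does not depend on the energy, that is, when its action is an affine function of the energy. We use a version of this classical relation that does not require periodic orbits or invariant tori. Let $P$ be the orthogonal projection onto $R$, and let $J^+$ be the pseudoinverse of $J$, so that $J^+J=JJ^+=P$. Define
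\[
q(y):=\tfrac12(Py)^\top\nabla H(y)-H(y),\qquad q_T(y):=\frac1T\int_0^Tq(\varphi^ty)\ud t .
\]
The first lemma shows that variation of $q_T$ along a leaf forces linear growth of $\Phi_T$.

\begin{lemma}\label{lem:virial}
For $y\in\R^n$, $w\in R$ and $T>0$,
\[
w^\top\nabla q_T(y)=\frac1{2T}\Big((\varphi^Ty)^\top J^+\Phi_T(y)w-y^\top J^+w\Big).
\]
\end{lemma}

\begin{proof}
Put $y_t=\varphi^ty$ and $w_t=\Phi_t(y)w\in R$. Since $\dot y_t=J\nabla H$, $\dot w_t=J\nabla^2H\,w_t$ and $J^\top=-J$,
\[
\frac{\mathrm d}{\mathrm dt}\big(y_t^\top J^+w_t\big)=-\nabla H(y_t)^\top w_t+(Py_t)^\top\nabla^2H(y_t)\,w_t=2\,\nabla q(y_t)^\top w_t .
\]
Integrate over $[0,T]$.
\end{proof}

\begin{proposition}\label{prop:shear}
There is no leaf $\Lambda$ on which $q_T$ converges almost everywhere to a constant as $T\to\infty$ through the integers.
\end{proposition}

\begin{proof}
Suppose that $q_T\to a$ a.e.\ on $\Lambda=y_0+R$. Let $Z(s)=\int_\Lambda e^{-sH}$, for $s>0$, be the partition function of the leaf. The flow preserves the measure $e^{-sH}\ud y$ on $\Lambda$, and $|q_T|\le C(1+H^2)$. By dominated convergence, $\int_\Lambda qe^{-sH}=aZ(s)$. The field $y\mapsto Py$ is tangent to $\Lambda$ and has divergence $r$ there, so integration by parts gives $\int_\Lambda(Py)^\top\nabla H\,e^{-sH}=rZ(s)/s$. Thus $\frac r{2s}Z+Z'=aZ$, that is,
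\begin{equation}\label{eq:harmonic}
Z(s)=Cs^{-r/2}e^{as}.
\end{equation}
This is the partition function of a harmonic oscillator.

We compare \eqref{eq:harmonic} with the volume $\mathcal V(E)$ of $\Lambda\cap\{H\le E\}$ for large $E$. By the theorem of \citet{tucker} on complementary subspaces, there are nonnegative vectors $u\in R$ and $p\in R^\perp$ with $u+p>0$. Being orthogonal, they have complementary supports. Let
\[
R_0=\{w\in R:\ w_i=0\text{ whenever }p_i>0\},\qquad l=\dim R_0 ,
\]
so that $u\in R_0$. We claim that
\begin{equation}\label{eq:volume}
c\,E^l(\log E)^{r-l}\le\mathcal V(E)\le C\,E^l(\log E)^{r-l}.
\end{equation}

If $y\in\Lambda$ and $H(y)\le E$, then $-CE\le y_i\le C\log E$ for all $i$. Since $p^\top y$ is constant on $\Lambda$, it follows that $|y_i|\le C\log E$ whenever $p_i>0$. Hence $y-y_0$ has norm at most $CE$ and lies within distance $C\log E$ of $R_0$. This gives the upper bound.

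For the lower bound, consider the points $y=y_0-c_1Eu+w+w'$, where $w\in R_0$, $|w|\le c_2E$, and $w'\in R\cap R_0^\perp$, $|w'|\le\frac12\log E$. If $c_2/c_1$ is small, then $w-c_1Eu\le0$, and so $e^{y_i}\le C\sqrt E$ for all $i$. If $c_1$ is also small, then $-m^\top y\le E/2$ for large $E$. Thus $H(y)\le E$ at all these points, and \eqref{eq:volume} is proved.

Since $Z(s)=s\int e^{-sE}\mathcal V(E)\ud E$, the function $Z(s)$ is comparable to $s^{-l}(\log\frac1s)^{r-l}$ as $s\to0$. Together with \eqref{eq:harmonic}, this requires both $l=r/2$ and $l=r$, which is impossible because $r\ge2$.
\end{proof}

\section{Noise-induced chaos}\label{sec:main}

Proposition~\ref{prop:shear} does not by itself show that typical orbits shear, since the variation of $q_T$ could concentrate on a set of small measure, as for a Cantor function. We show that a regular invariant measure would prevent any such concentration, by controlling $\Phi_T$ in the integral sense along almost every line.

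In the next three lemmas, $\nu$ is a regular invariant measure, with the notation of Definition~\ref{def:reg}. We write
\[
\nu_y:=f(y,\cdot)\,\sigma/\rho(y)
\]
for the conditional law of the direction. Since $\varphi^t$ preserves Lebesgue measure, (R1) implies that, for each $t$ and a.e.\ $y$,
\begin{equation}\label{eq:equiv}
\rho(\varphi^ty)=\rho(y),\qquad\Phi_t(y)_*\nu_y=\nu_{\varphi^ty}.
\end{equation}
The first lemma transfers regularity from the state to the direction.

\begin{lemma}\label{lem:rot}
For a.e.\ $z\in\R^n$ and all $t\ge0$,
\begin{equation}\label{eq:rot}
\big\|(e^{tL(z)})_*\nu_z-\nu_z\big\|_\TV\le t\,\frac{|b(z)|\,g(z)}{\rho(z)} .
\end{equation}
\end{lemma}

\begin{proof}
By (R1), identity \eqref{eq:inv} holds. Apply it to a product $\chi(y)F(v)$ and integrate by parts in $y$, using (R2) and $\dv b=0$. As $\chi$ is arbitrary, for a.e.\ $z$ we obtain
\[
\rho(z)\int\widehat{L(z)}F\ud\nu_z=\int F(v)\,b(z)^\top\nabla_yf(z,v)\,\sigma(\mathrm dv).
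\]
By density, the exceptional set can be taken independent of $F\in C^1(\Sp)$. The right-hand side is at most $|b(z)|g(z)\|F\|_\infty$ in absolute value. Apply this bound to the composition of $F$ with the action of $e^{sL(z)}$, and integrate over $s\in[0,t]$.
\end{proof}

The connectedness of the web enters through the next lemma.

\begin{lemma}\label{lem:subspace}
If a linear subspace $W\subset\R^n$ does not contain $R$, then $\sigma(W\cap\Sp)=0$.
\end{lemma}

\begin{proof}
Fix $\xi\in\R^n$ and a point $z$ at which \eqref{eq:rot} holds. Let
\[
E=\{v\in\Sp:\ \xi^\top v=0,\ \xi^\top L(z)v\ne0\}.
\]
For each $v$, the times $t$ at which the direction of $e^{tL(z)}v$ lies in $E$ are simple zeros of $t\mapsto\xi^\top e^{tL(z)}v$, so they form a countable set. By Fubini's theorem, $(e^{tL(z)})_*\nu_z(E)=0$ for a.e.\ $t$. Letting $t\to0$ in \eqref{eq:rot} gives $\nu_z(E)=0$.

Consequently, for $\sigma$-a.e.\ $v\in\xi^\perp$, the function
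\[
z\mapsto\xi^\top L(z)v=\sum_k(J^\top\xi)_k\,v_k\,e^{z_k}
\]
vanishes a.e.\ with respect to the probability density $f(\cdot,v)$. It therefore vanishes on a set of positive Lebesgue measure, and all its coefficients are zero:
\begin{equation}\label{eq:coeff}
(J^\top\xi)_k\,v_k=0\quad\text{for all $k$ and $\sigma$-a.e. }v\in\xi^\perp .
\end{equation}
Taking $\xi=e_j$ shows that, for $\sigma$-a.e.\ $v$, if $v_j=0$ then $v_k=0$ for all neighbors $k$ of $j$. The graph is connected and $v\neq0$, so $\sigma$-a.e.\ $v$ has no zero coordinate. Now \eqref{eq:coeff} gives $\sigma(\xi^\perp\cap\Sp)=0$ whenever $J^\top\xi\ne0$. A subspace that does not contain $R$ is contained in such a hyperplane $\xi^\perp$.
\end{proof}

The following is a quantitative form of the observation, going back to \citet{furst}, that a unipotent group preserves no probability measure on directions that is not carried by its fixed points.

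\begin{lemma}\label{lem:compact}
Let $\mathcal K$ be a set of probability measures on $\Sp$ that are absolutely continuous with respect to $\sigma$, and suppose that $\mathcal K$ is compact in total variation. There is a constant $C_{\mathcal K}$ with the following property. If $\mu\in\mathcal K$, if $N$ is a matrix with range in $R$ and spectral radius at most $s$, and if $\|(e^{tN})_*\mu-\mu\|_\TV\le th$ for all $t\ge0$, then
\[
\|N|_R\|\le C_{\mathcal K}(h+s).
\]
\end{lemma}

\begin{proof}
Otherwise there are $\mu_k,N_k,h_k,s_k$ as in the statement with $\|N_k|_R\|>k(h_k+s_k)$, and we may assume that $\mu_k\to\mu\in\mathcal K$. Let $W$ be the linear span of the support of $\mu$. By Lemma~\ref{lem:subspace}, $W\supset R$, so each $N_k$ maps $W$ into itself. Put $a_k=\|N_k|_W\|\ge\|N_k|_R\|$. Along a subsequence, $N_k|_W/a_k$ converges to an endomorphism $N$ of $W$ of norm one. It is nilpotent, because $s_k/a_k\to0$. For each $t\ge0$,
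\[
\big\|(e^{tN_k/a_k})_*\mu-\mu\big\|_\TV\le t\,h_k/a_k+2\|\mu_k-\mu\|_\TV\longrightarrow0 ,
\]
so $(e^{tN})_*\mu=\mu$. Since $N$ is nilpotent, the direction of $e^{tN}v$ converges as $t\to\infty$ to a point of $\ker N$, for every nonzero $v\in W$. Hence $\mu$ is carried by the proper subspace $\ker N$ of $W$. This contradicts the definition of $W$.
\end{proof}

We now combine these lemmas with the convexity of $H$.

\begin{proposition}\label{prop:rigid}
Under Assumption~\ref{ass:1}, there is no regular invariant measure.
\end{proposition}

\begin{proof}
Suppose that $\nu$ is one. Below, $T$ ranges over the positive integers. By Birkhoff's theorem on the sublevel sets of $H$, the functions $q_T$ converge a.e.\ to a locally bounded function $\bar q$. Fix a unit vector $w\in R$. Almost every line $\ell$ parallel to $w$ has the following three properties.
\begin{enumerate}[label=(\roman*)]
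\item On $\ell$, the map $y\mapsto f(y,\cdot)$ agrees a.e.\ with a continuous curve in $L^1(\sigma)$, and $\log\rho$ agrees a.e.\ with a continuous real function.
\item For a.e.\ $y\in\ell$, we have $q_T(y)\to\bar q(y)$ and, for every $T$, relation \eqref{eq:equiv} holds with $t=T$ and \eqref{eq:rot} holds at $z=\varphi^Ty$.
\item $\liminf_{T\to\infty}\int_\ell g\circ\varphi^T<\infty$.
\end{enumerate}
Property (i) is the absolute continuity of Sobolev functions on lines. We apply it to $\log\rho$ and, by Fubini's theorem, to $f(\cdot,v)$ for $\sigma$-a.e.\ $v$. This gives $\|f(y,\cdot)-f(y',\cdot)\|_{L^1(\sigma)}\le\int_{[y,y']}g$ for a.e.\ $y,y'\in\ell$. Property (ii) follows from Fubini's theorem, because $\varphi^T$ preserves null sets. Property (iii) follows from Fatou's lemma, because $\int_{\R^n}g\circ\varphi^T=\int_{\R^n}g<\infty$.

Fix such a line and a compact segment $I\subset\ell$. The constants below may depend on $I$, but not on $T$. By (i), for a.e.\ $y\in I$ we have $\rho(y)\ge c$, and $\nu_y$ belongs to a fixed set $\mathcal K$ as in Lemma~\ref{lem:compact}. For such a point $y$, satisfying also (ii), put $z=\varphi^Ty$, $\Phi=\Phi_T(y)$ and
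\[
N:=\Phi^{-1}L(z)\Phi=J\,\Phi^\top\Diag(e^z)\,\Phi ,
\]
where the second equality is \eqref{eq:symp}. The point $z$ stays in a fixed compact set by Remark~\ref{rem:flow}. Hence $N$ has range in $R$ and spectral radius at most $C$. Total variation is invariant under the action of $\Phi$, so \eqref{eq:equiv} and \eqref{eq:rot} give
\[
\big\|(e^{tN})_*\nu_y-\nu_y\big\|_\TV=\big\|(e^{tL(z)})_*\nu_z-\nu_z\big\|_\TV\le Ct\,g(z).
\]
By Lemma~\ref{lem:compact}, $|Nw|\le C(1+g(z))$.

Write $w=Jw'$. The Hessian $\Diag(e^z)$ of $H$ is bounded below by a positive multiple of the identity, so
\[
c\,|\Phi w|^2\le w^\top\Phi^\top\Diag(e^z)\,\Phi w=-w'^\top Nw\le C|Nw| .
\]
We have obtained the key estimate
\begin{equation}\label{eq:key}
|\Phi_T(y)w|^2\le C\big(1+g(\varphi^Ty)\big)\qquad\text{for a.e. }y\in I\text{ and all }T .
\end{equation}
By Lemma~\ref{lem:virial} and \eqref{eq:key}, the oscillation of the smooth function $q_T$ on $I$ is at most
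\[
\int_I|w^\top\nabla q_T|\le\frac CT\int_I\big(1+g\circ\varphi^T\big).
\]
By (iii), this tends to zero along a subsequence. Therefore $\bar q$ is a.e.\ constant on $I$, and hence on $\ell$.

It follows that the distributional derivative of $\bar q$ in every direction $w\in R$ is zero. By Fubini's theorem, on almost every leaf $q_T$ converges a.e.\ to a constant. This contradicts Proposition~\ref{prop:shear}.
\end{proof}

\begin{theorem}\label{thm:main}
Under Assumptions~\ref{ass:1} and~\ref{ass:2},
\[
\lim_{\eps\to0}\frac{\underline\lambda_\eps}{\eps}=+\infty,\qquad\text{and hence}\qquad\lim_{\eps\to0}\frac{\lambda_1}{\eps}=+\infty .
\]
In particular, there is $\eps_0>0$ such that, for every $\eps\in(0,\eps_0)$, every $X(0)\in\R^{n,\circ}_+$ and every $v\neq0$,
\[
\liminf_{t\to\infty}\frac1t\log|M_tv|\ge\underline\lambda_\eps>0\qquad\text{almost surely}.
\]
\end{theorem}

\begin{proof}
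The first limit follows from Propositions~\ref{prop:limit} and~\ref{prop:rigid}. The other assertions follow from \eqref{eq:growth}, which also gives $\lambda_1\ge\underline\lambda_\eps$.
\end{proof}

\begin{remark}\label{rem:open}
The sum of all Lyapunov exponents is $\int\tr L_\eps\ud\pi_\eps=-\eps\sum_i\Delta_{ii}m_{\eps,i}<0$. Thus the system contracts volume, and the expansion is much faster than the contraction. Under Assumption~\ref{ass:2}(a), the proof is unchanged if $\Delta$ and $\Gamma$ are replaced by families $\Delta_\eps\to\Delta$ and $\Gamma_\eps\to\Gamma$. So $\eps_0$ can be chosen uniformly on a neighborhood of $(\Delta,\Gamma,m)$. As $\Delta$ need not be diagonal, chaos occurs on a nonempty open set of coefficients $(\alpha,A,\Gamma)$ of \eqref{eq:SDE}, for every $n\ge2$.
\end{remark}

\section{Long-run behavior of two copies of the community}\label{sec:two}

Theorem~\ref{thm:main} concerns infinitesimal perturbations. We now deduce that actual solutions do not synchronize. The link between Lyapunov exponents and the two-point motion is classical \citep{bs}. Here it is convenient to argue as in persistence theory \citep{hn}, treating the distance between two solutions as a density whose invasion rate is at least $\underline\lambda_\eps$.

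\begin{theorem}\label{thm:two}
Under Assumptions~\ref{ass:1} and~\ref{ass:2}, let $0<\eps<\eps_0$. Let $X$ and $X'$ be solutions driven by the same Brownian motion, with distinct initial states in $\R^{n,\circ}_+$. Then, almost surely,
\[
\lim_{\delta\to0}\ \limsup_{t\to\infty}\ \frac1t\int_0^t\mathbf 1\big\{|\log X(s)-\log X'(s)|\le\delta\big\}\ud s=0 .
\]
\end{theorem}

\begin{proof}
Write $Y'-Y=UV$, with $U\ge0$ and $V\in\Sp$. The noise cancels in the difference, and
\begin{equation}\label{eq:diff}
\frac{\mathrm d}{\mathrm dt}(Y'-Y)=A_\eps\Diag(\tilde X)(Y'-Y),\qquad\tilde X_i:=X_i\int_0^1e^{sUV_i}\ud s .
\end{equation}
Hence $\dot U=QU$ and $\dot V=A_\eps\Diag(\tilde X)V-QV$, where $Q=V^\top A_\eps\Diag(\tilde X)V$. Together with \eqref{eq:Y}, these equations define a diffusion $(Y,U,V)$ with smooth coefficients on $\R^n\times[0,\infty)\times\Sp$. The sets $\{U>0\}$ and $\{U=0\}$ are invariant, and on the latter $(Y,V)$ is the process of Section~\ref{sec:rates}.

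Let $\Pi_t$ be the occupation measures of $(Y,U,V)$. We have $U\le|Y|+|Y'|$ and $|Q|\le C(|X|+|X'|)$. By the ergodic theorem for $Y$ and for $Y'$, almost surely the family $(\Pi_t)_{t\ge1}$ is tight, $Q$ is uniformly integrable with respect to it, and $U_t/t\to0$.

Suppose that $\Pi_{t_k}\to\mu$ with $t_k\to\infty$. By (F1), $\mu=a\nu+(1-a)\mu'$, where $a=\mu(U=0)$, $\nu\in\mathcal N_\eps$, and $\mu'$ is invariant and carried by $\{U>0\}$. By (F2) applied to $\log U$, we have $\int Q\ud\mu'=0$. Therefore
\[
0\ge\lim_{k\to\infty}\frac{\log U_{t_k}-\log U_0}{t_k}=\int Q\ud\mu=a\lambda(\nu)\ge a\underline\lambda_\eps ,
\]
and so $a=0$. If the conclusion of the theorem failed, there would be $t_k\to\infty$ and $\delta_k\to0$ with $\Pi_{t_k}(U\le\delta_k)\ge c$. Any limit point of $\Pi_{t_k}$ would then have $a\ge c$, a contradiction.
\end{proof}

For comparison, we record two situations in which the opposite occurs. The proofs are the usual contraction arguments for gradient systems and for diagonally dominant systems.

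\begin{proposition}\label{prop:sync}
Consider \eqref{eq:SDE} with $A$ Volterra--Lyapunov stable, $\Gamma$ invertible and $-A^{-1}(\alpha-\frac12\diag(\Gamma\Gamma^\top))>0$. Suppose that, for some $d>0$, either
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\Diag(d)A$ is symmetric and negative definite, or
\item $d_jA_{jj}+\sum_{i\ne j}d_i|A_{ij}|<0$ for every $j$.
\end{enumerate}
Then $\lambda_1<0$, and for any two positive solutions with the same Brownian path, $|\log X-\log X'|\to0$ exponentially fast almost surely.
\end{proposition}

\begin{proof}
Let $\dot z=A\Diag(p(t))z$ with $p(t)>0$. In case (a), $S=-\Diag(d)A^{-1}$ is symmetric and positive definite, and $\frac{\mathrm d}{\mathrm dt}z^\top Sz=-2\sum_id_ip_iz_i^2$. In case (b), $\frac{\mathrm d}{\mathrm dt}\sum_id_i|z_i|\le-c\sum_ip_i|z_i|$ a.e. In both cases,
\[
|z(t)|\le C|z(0)|\exp\Big(-c\int_0^t\min_ip_i(s)\ud s\Big).
\]
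Taking $p=X$ and using the ergodic theorem gives $\lambda_1<0$. Taking $p=\tilde X$ as in \eqref{eq:diff} shows first that $Y'-Y$ is bounded. Hence $\tilde X\ge c'X$ for some $c'>0$, and the same estimate gives exponential decay.
\end{proof}

\section{Discussion}\label{sec:disc}

Volterra--Lyapunov stability determines which species survive and at what mean densities, but it does not make the community a function of its environmental history. We close by describing the models to which our results apply, the role of predation, and the limits of the argument.

\subsection{Scope of the assumptions}\label{sec:scope}

Assumption~\ref{ass:1}(b) is Volterra's conservativeness, perturbed by weak self-limitation. Every connected graph, with any choice of who eats whom, carries such matrices. On a tree, every matrix $A_0$ with zero diagonal and $(A_0)_{ij}(A_0)_{ji}<0$ on the edges is conservative, since the ratios $d_j/d_i$ can be chosen edge by edge. Any positive diagonal $\Delta$ is allowed.

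Assumption~\ref{ass:1}(c) can be met for any $m>0$ by choosing $\alpha_\eps$ accordingly. If $A_0$ is invertible, it also holds for fixed growth rates $\alpha$ whenever $-A_0^{-1}\alpha>0$.

Assumption~\ref{ass:2}(a) holds for all sufficiently small $\Sigma$, so the stationary fluctuations may be as small as we wish. Condition (b) makes the stationary distribution a product of Gamma laws, the Gibbs measure of \citet{kerner}; see \citet{capitan} for a recent study of such compatible noise.

Condition (c) puts no restriction on $\Sigma$. It holds for a food chain in which species $i$ eats species $i-1$ and the limiting growth rates $\alpha=-A_0m$ satisfy $\alpha_i<0$ for $i\ge2$. Indeed, at a nonnegative equilibrium, $x_i>0$ forces $x_{i-1}>0$. So the top predator is absent from every boundary equilibrium, while $m_n>0$. This covers the classical predator--prey pair.

\subsection{The role of predation}

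Consider a tree-shaped network on which $A$ is Volterra--Lyapunov stable and all species coexist. If every link is competitive or mutualistic, then $\Diag(d)A$ is symmetric for some $d>0$, and it is negative definite because $A$ is Hurwitz. By Proposition~\ref{prop:sync}, the community synchronizes under every nondegenerate noise. If every link is trophic, Theorem~\ref{thm:main} shows that weak self-limitation and weak noise produce chaos. The stationary distribution alone cannot detect chaos, as the following example shows.

\begin{example}
Take the omnivory web of \citet[Example~1]{ramirez} with variable self-limitation:
\[
A_\eps=\begin{pmatrix}-\eps&2&1\\-2&-\eps&1\\-1&-1&-\eps\end{pmatrix},\qquad\Sigma=2\theta I,\qquad m_\eps=m>0 .
\]
Assumption~\ref{ass:2}(b) holds. For every $\eps>0$, the stationary densities are independent Gamma variables with shapes $m_i/\theta$ and scale $\theta$. For $\eps>3$ the community synchronizes, by Proposition~\ref{prop:sync}(b). For small $\eps$ it is chaotic and does not synchronize, by Theorems~\ref{thm:main} and~\ref{thm:two}. The stationary distribution is exactly the same in the two regimes.
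\end{example}

\subsection{Relation to the Fisher information method, and open questions}

In \citet{bbps}, uniform hypoelliptic estimates show that a growth rate of order $\eps$ yields an invariant density for the linearized conservative flow, and the scaling symmetry shows that typical orbits shear. Here we take only a weak limit, and we never establish shear for typical orbits. Instead we retain the differentiability of the limit in the state variable. Convexity converts it into \eqref{eq:key}, which is strong enough to be played against the averaged shear of Proposition~\ref{prop:shear}. For this reason the proof needs no knowledge of individual orbits.

The argument is by compactness, and gives neither a value of $\eps_0$ nor a rate. For two species, the expansion of \citet{bg} suggests that $\lambda_1$ is of order $\eps^{1/3}$; we do not know a matching lower bound for general webs. We also do not know whether Assumption~\ref{ass:2} can be removed, or whether noise acting on a single species is enough.

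\end{document}
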